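# Three-quark double handbag amplitudes for proton-antiproton annihilation into charmed meson pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the double handbag amplitude for $p\bar p\to\overline D{}^{(*)}D^{(*)}$ without a diquark model. The complete order-$\alpha_s^2$ kernel for $qq\bar q\bar q\to\bar cc$ is derived for all helicities and with exact dependence on the charm mass. For a three-quark proton wave function, its convolution over the light-quark pairs is done in closed form, for neutral and charged, pseudoscalar and vector mesons. The kernel contains two-gluon annihilation graphs that no diquark form factor can represent. For a scalar pair with any nonnegative momentum distribution, they multiply the cross section at $90^\circ$ by at least $1+16\beta^2(1-\beta^2)$, where $\beta$ is the meson velocity. At $s=20\ \mathrm{GeV}^2$ we find a forward dip in place of a peak, fewer charged than neutral pairs, and cross sections of order 10 pb.

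## I. Introduction

In exclusive charm production the heavy-quark mass supplies a hard scale even at small momentum transfer. Goritschnig, Pire and Schweiger [1] used this to describe $p\bar p\to\overline{D^0}D^0$ by a double handbag, following earlier work on $p\bar p\to\Lambda_c\bar\Lambda_c$ [2]. In their proposal the subprocess $ud\bar u\bar d\to\bar cc$ factorizes from two transition distribution amplitudes (TDAs) [3]. Their calculation, like its later accounts [4], replaces the $ud$ pair by a scalar diquark that annihilates into one gluon through a phenomenological form factor. It gives a forward-peaked cross section of order nb and cannot describe $D^-D^+$. An older calculation includes vector diquarks, again with fitted form factors [5]. Regge, baryon-exchange and constituent-quark models give widely differing results, especially for the ratio of the charge channels [6, 7].

Here we carry out the calculation with three-quark operators and the complete leading-order QCD kernel. To our knowledge this has not been done before. Related graphs occur in two-photon exchange in $e^+e^-\to\pi^+\pi^-$ [8] and in the annihilation of light quarks into nonrelativistic heavy diquarks [9]. In both cases the single fermion line is light, whereas here its mass is essential. The color algebra is that of hard baryon processes [10], and the TDAs are modelled with the overlap method of Ref. [11].

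We take over two assumptions from Ref. [1], factorization and the peaking approximation, and prove neither. Given these, our main result, Eqs. (15) and (16), holds for arbitrary TDAs that vanish sufficiently fast at the end points.

## II. Hadron Kinematics

Let $m$ and $M$ be the proton and meson masses. We neglect the $D^*$–$D$ splitting. In the center-of-momentum system the proton moves along the 3-axis and the $\overline D$ along $\mathbf n=(\sin\theta,0,\cos\theta)$, with $\theta\le\pi/2$. We set

$$
\Lambda_m=\sqrt{1-4m^2/s},\qquad \rho=\frac{2M}{\sqrt s},\qquad \beta=\sqrt{1-\rho^2},\qquad w=\beta\cos\theta .
\tag{1}
$$

As in Ref. [1], the light-cone axis points along the sum of the proton and $\overline D$ momenta. Put $\Omega^2=\Lambda_m^2+\beta^2+2\Lambda_m w$. The skewness, the transverse momentum transfer and the angle $\theta'$ between this axis and $\mathbf n$ are

$$
\xi=\frac{\Lambda_m^2-\beta^2}{\Omega(2+\Omega)},\qquad
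\boldsymbol\Delta_\perp^2=\frac{s\Lambda_m^2\beta^2\sin^2\theta}{\Omega^2},\qquad
\tan\frac{\theta'}2=\frac{\Lambda_m\sin\theta}{\Omega+\beta+\Lambda_m\cos\theta}.
\tag{2}
$$

Once the active pair carries spin, light-cone helicity must be distinguished from ordinary helicity [12]. The light-cone spin vector of a charm quark with momentum $k$ is $k/m_c-m_c\ell/(\ell\cdot k)$, where the lightlike vector $\ell$ defines the light front. Its rest-frame axis is therefore opposite to the spatial direction of $\ell$. By the aberration formula, this axis is tilted from $\mathbf n$ towards the light-cone axis by an angle $\omega$ with

$$
\tan\frac\omega2=\sqrt{\frac{1-\beta}{1+\beta}}\;\tan\frac{\theta'}2 .
\tag{3}
$$

There is no tilt for massless quarks. On the antiproton side all directions are reversed, so the same axes can be used.

Let $\sigma_{1,2,3}$ act on light-cone spins, with the 2-axis normal to the scattering plane. The charm spin matrices along $\mathbf n$ and $\partial\mathbf n/\partial\theta$ are then

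$$
\sigma_n=\sigma_3\cos\omega+\sigma_1\sin\omega,\qquad \sigma_\theta=\sigma_1\cos\omega-\sigma_3\sin\omega .
$$

The $c\bar c$ vector current involves the combinations

$$
S_1=\rho\sin\theta\,\sigma_n+\cos\theta\,\sigma_\theta,\qquad S_2=\sigma_2,\qquad
S_3=\rho\cos\theta\,\sigma_n-\sin\theta\,\sigma_\theta .
\tag{4}
$$

## III. Double Handbag Mechanism

With $\bar y=1-y$ and $\bar z=1-z$, the subprocess is

$$
q(yk_1)\,q(\bar yk_1)\,\bar q(zk_2)\,\bar q(\bar zk_2)\to\bar c(k_1')\,c(k_2'),\qquad 0<y,z<1 .
\tag{5}
$$

The light quarks are massless and collinear, with $k_{1,2}=E(1,0,0,\pm1)$. In the peaking approximation [1], $\hat s=4E^2=x_0^2s$ with $x_0=m_c/M$, and $k'_{1,2}=E(1,\pm\beta\mathbf n)$. We do not approximate the dependence on $y$ and $z$.

Let fermion line 1 join the partons with fractions $y$ and $z$, and let line 2 join the other two. Denote by $H(y,z)$ the sum of graphs with this pairing, projected on normalized color singlets on both sides.

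The hadronic amplitude follows by attaching to each leg its light-cone creation or annihilation operator and the measure $\widetilde{dk}=dk^+d^2k_\perp/(16\pi^3k^+)$. We sum over the flavors and spins of both lines and include a factor $1/2$ for their interchange. For identical quarks the operators generate the second pairing automatically. Up to an overall phase,

$$
\mathcal M=\int_0^1\frac{dy\,dz}{\sqrt{y\bar yz\bar z}}\sum_{\text{flavors, spins}}\overline T(z)\,H(y,z)\,T(y).
\tag{6}
$$

## IV. Hadronic Transition Matrix Elements

Sharing the factor $1/2$ between the two sides, the proton matrix element in Eq. (6) is

$$
T(y)=\sqrt{\frac{y\bar y}{2}}\,\frac{\epsilon_{abc}}{\sqrt6}\int\widetilde{dl}_1\widetilde{dl}_2\widetilde{dl'}\;
\delta\Big(y-\frac{l_1^+}{l_1^++l_2^+}\Big)\,
\langle\overline D|\,d_c^\dagger(l')\,b_b(l_2)\,b_a(l_1)\,|p\rangle .
\tag{7}
$$

Here $b$ annihilates a light quark, $d^\dagger$ creates the $\bar c$, and the subscripts are colors. This is the three-quark TDA integrated over the total fraction of the light pair. $\overline T$ is its charge conjugate.

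We describe particles by two-spinors $\varphi$. An antiparticle in the spin state $\varphi$ is described by $\chi=-i\sigma_2\varphi^*$. For the light pair we use the singlet $|0\rangle$ and the triplet

$$
|k\rangle=\sigma_k^{(1)}|0\rangle=-\sigma_k^{(2)}|0\rangle,\qquad k=1,2,3 .
$$

Each component $T_A$, $A=0,\dots,3$, is a $2\times2$ matrix that takes the proton spinor to the $\bar c$ spinor.

## V. Overlap Representation of $T$

We write the valence state of the proton as

$$
|p\rangle=\frac1{\sqrt{3!}}\int\frac{dx_1dx_2\,d^2k_{1\perp}d^2k_{2\perp}}{(16\pi^3)^2\sqrt{x_1x_2x_3}}\;
\frac{\epsilon_{abc}}{\sqrt6}\,\Psi\;b_a^\dagger b_b^\dagger b_c^\dagger|\mathrm{vac}\rangle ,
$$

where $\Psi$ is totally symmetric in momentum, spin and flavor together. The meson has a two-particle wave function $\psi_D(x',\mathbf k')$, normalized as in Ref. [1]. Its spin matrix is $\Gamma/\sqrt2$, with $\Gamma=1$ for a pseudoscalar and $\Gamma=\boldsymbol\sigma\cdot\boldsymbol\epsilon^*$ for a vector meson.

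Introduce pair variables by

$$
x_1=yx,\quad x_2=\bar yx,\quad \mathbf k_{1\perp}=y\mathbf k+\boldsymbol\kappa,\quad \mathbf k_{2\perp}=\bar y\mathbf k-\boldsymbol\kappa .
$$

The spectator keeps its momentum, so that

$$
1-x=\eta(1-x'),\qquad \mathbf k'=\mathbf k+\frac{1-x'}{1+\xi}\boldsymbol\Delta_\perp,\qquad \eta=\frac{1-\xi}{1+\xi}.
$$

In Eq. (7) the Wick contractions give $\sqrt6$ and color gives $1/\sqrt3$. These cancel the factor $1/\sqrt2$. The proton measure is $dx\,dy/\sqrt{y\bar y(1-x)}$. The meson measure and the spectator normalization together give $\sqrt{(1-x')/x'}$. Since $dx=\eta\,dx'$,

$$
T_A(y)=\frac{\Gamma}{\sqrt2}\,\sqrt\eta\int_0^1\frac{dx'}{\sqrt{x'}}\int\frac{d^2k\,d^2\kappa}{(16\pi^3)^2}\;\psi_D(x',\mathbf k')\,\langle A|\Psi\rangle .
\tag{8}
$$

## VI. Hard Scattering Subprocess

Seven tree graphs connect the three fermion lines:

- two in which each light line annihilates into a gluon absorbed by the charm line;
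- four in which one light line annihilates into a gluon absorbed by the other, which emits the gluon producing $\bar cc$;
- one with a three-gluon vertex.

On all three lines the fermion arrow runs from the proton side to the antiproton side. On the singlet $\epsilon_{abc}$ the color generators satisfy $t_i\cdot t_j=-2/3$ for $i\ne j$, so the first six graphs all have color factor $4/9$. The color factor of the last graph is proportional to $[t_1\cdot t_2,\,t_2\cdot t_3]$ and vanishes.

Each surviving graph has four vertices, two gluon propagators and one fermion propagator. All six therefore carry the common factor $-4g_s^4/9$.

The light lines emit the momenta $q_1=yk_1+zk_2$ and $q_2=\bar yk_1+\bar zk_2$, with $q_1^2=yz\hat s$ and $q_2^2=\bar y\bar z\hat s$. Their currents are purely transverse (Appendix A):

$$
j_r^\mu=\sqrt{q_r^2}\;e_r^\mu,\qquad e_r^i=\chi_r^\dagger\sigma_i\varphi_r\quad(r,i=1,2).
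$$

We abbreviate $e_\bullet=\mathbf e_1\cdot\mathbf e_2$, $e_\times=(\mathbf e_1\times\mathbf e_2)_3$ and

$$
\Sigma=y\bar z+\bar yz,\qquad\delta=y-z,\qquad\tau=1-y-z,\qquad R=\frac1{\Sigma^2-w^2\delta^2}.
\tag{9}
$$

Consider first the graphs with one gluon attached to the charm line. If line 2 absorbs $q_1$, the two orderings give

$$
\bar v(\bar zk_2)\left[\frac{\gamma^\mu(\not k_1+z\not k_2)\not j_1}{z\hat s}-\frac{\not j_1(y\not k_1+\not k_2)\gamma^\mu}{y\hat s}\right]u(\bar yk_1)
=-\frac{2(k_1-k_2)^\mu}{\hat s}\,j_1\cdot j_2 .
\tag{10}
$$

We used the Dirac equation and the fact that $\not j_1$ anticommutes with $\not k_{1,2}$. Interchanging the lines gives the same expression. The two gluon propagators add up to $\hat s(1-\Sigma)/(q_1^2q_2^2)$.

In the two-gluon graphs the charm denominators are

$$
(k_2'-q_{1,2})^2-m_c^2=-\hat s\,D_{1,2},\qquad D_{1,2}=\tfrac12(\Sigma\pm w\delta).
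\tag{11}
$$

The Dirac equation reduces the first numerator to

$$
N_1=\bar u(k_2')\left[2(e_1\cdot k_2')\not e_2+\not q_1\not e_1\not e_2\right]v(k_1'),
$$

and $N_2$ follows from $(e_1,q_1)\leftrightarrow(e_2,q_2)$. With $\not k_1-\not k_2=-2E\gamma^3$, the sum of all graphs is

$$
H=\frac{4g_s^4}{9\hat s^2\sqrt{y\bar yz\bar z}}\left[\frac{N_1}{D_1}+\frac{N_2}{D_2}+4E(1-\Sigma)\,e_\bullet\,\bar u\gamma^3v\right].
\tag{12}
$$

To evaluate the numerators, insert

$$
\not q_{1,2}=E\left[(1\mp\tau)\gamma^0\mp\delta\gamma^3\right],\qquad \not e_1\not e_2=-e_\bullet-ie_\times\sigma^{12},
$$

and use the bilinears (A1). The antisymmetric combination of the convection terms is

$$
(\mathbf e_1\cdot\mathbf n)(\mathbf e_2\cdot\mathbf S)-(\mathbf e_2\cdot\mathbf n)(\mathbf e_1\cdot\mathbf S)=e_\times\sin\theta\,\sigma_2 .
$$

Calling the symmetric combination, with a plus sign, $\Xi$, we find

$$
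N_{1,2}=2E^2\,\varphi_c^\dagger\left[-\beta\,\Xi\pm\delta\,e_\bullet S_3-e_\times(\tau\beta\sin\theta\,\sigma_2-i\rho\delta)\right]\chi_{\bar c}.
$$

Since $1/D_1+1/D_2=4\Sigma R$ and $1/D_1-1/D_2=-4w\delta R$, Eq. (12) becomes

$$
H=-\frac{8g_s^4}{9\hat s\sqrt{y\bar yz\bar z}}\;\varphi_c^\dagger\Big\{-\hat U e_\bullet S_3+\hat J\big[\beta\,\Xi+e_\times(\tau\beta\sin\theta\,\sigma_2-i\rho\delta)\big]\Big\}\chi_{\bar c},
\tag{13}
$$

with

$$
\hat U=1-\Sigma-w\delta^2R,\qquad \hat J=\Sigma R .
\tag{14}
$$

Finally we pass to the pair basis by means of

$$
\langle B|\sigma_i^{(1)}\sigma_j^{(2)}|A\rangle=-\tfrac12\,\mathrm{tr}(\sigma_B\sigma_i\sigma_A\sigma_j),\qquad\sigma_0=1 .
$$

This gives the **complete leading-order double handbag amplitude**:

$$
\boxed{\;\mathcal M=-\frac{16g_s^4}{9\hat s}\int_0^1\frac{dy\,dz}{y\bar yz\bar z}\sum_{\text{flavors}}\sum_{A,B}\chi_{\bar p}^\dagger\,\overline T_B(z)\,K_{BA}(y,z)\,T_A(y)\,\varphi_p\;}
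\tag{15}
$$

where

$$
K=\begin{pmatrix}-\hat P&0&0&\hat W\\0&-\hat Q_1&-\hat Q_2&0\\0&-\hat Q_2&\hat Q_1&0\\-\hat W&0&0&\hat P\end{pmatrix},\qquad
\begin{aligned}
\hat Q_i&=\hat J\beta\sin\theta\,S_i,\\
\hat P&=-\hat US_3+\hat Q_1,\\
\hat W&=\hat J\,(\rho\delta+i\tau\beta\sin\theta\,\sigma_2).
\end{aligned}
\tag{16}
$$

The convolution needs no regulator. From $|\delta|\le\Sigma$ we have $0<R\le1/[(1-w^2)\Sigma^2]$, so no propagator goes on shell in the open unit square. Moreover $\Sigma\ge2\sqrt{y\bar yz\bar z}$, so $K$ is bounded by a constant times $(y\bar yz\bar z)^{-1/2}$. Equation (15) thus converges absolutely if $T_A=O\big((y\bar y)^\alpha\big)$ with $\alpha>1/2$.

Two limits can be compared with earlier work.

1. The one-gluon graphs alone give $K_{00}=(1-\Sigma)S_3$. By Eq. (4), this reproduces the helicity pattern $(2M/\sqrt s)\cos\theta$ and $\sin\theta$ of Ref. [1].
2. For $m_c=0$ the two-gluon part of $K_{00}$ is $-\sin\theta\cos\theta\,(\Sigma-\delta^2)R\,\sigma_\theta$. Apart from $\sin\theta\,\sigma_\theta$, this is the part of $(\delta-\cos\theta)/(\Sigma-\delta\cos\theta)$ that is odd in $\cos\theta$. It agrees in form with the collinear limit of the twist-two kernel in Eqs. (19)–(22) of Ref. [8].

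Both classes of graphs scale as $\alpha_s^2/\hat s$. The two-gluon class has a different angular and spin dependence, so it cannot be absorbed into a form factor at a diquark-gluon vertex.

## VII. Modelling the Hadronic Transition Matrix Elements

Define the three-quark spin states

$$
\mathsf s_0=|0\rangle\varphi_p,\qquad \mathsf s_1=\frac1{\sqrt3}\sum_k|k\rangle\,\sigma_k\varphi_p ,
$$

and the analogous isospin states $\mathsf f_0$, $\mathsf f_1$. Let $\Pi_{ij}$ exchange the spins and flavors of quarks $i$ and $j$. We take

$$
\Psi=\frac N{\sqrt2}\,e^{-a^2\sum_i\mathbf k_{i\perp}^2/x_i}\,(h_3+h_1\Pi_{13}+h_2\Pi_{23})\,\mathsf s_0\mathsf f_0,\qquad
h_i=\tfrac23\left[1+r(3x_i-1)\right].
\tag{17}
$$

Its $u^\uparrow u^\downarrow d^\uparrow$ component is proportional to $h_1$. For $r=0$ it gives the asymptotic distribution amplitude. For $r=1/2$ it is the Bolz–Kroll wave function [13], with distribution amplitude $60x_1x_2x_3(1+3x_1)$, $a=0.75\ \mathrm{GeV}^{-1}$ and valence probability $P_{3q}=0.17$.

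The exchanges $\Pi_{13}$ and $\Pi_{23}$ take $\mathsf s_0$ to $(\mathsf s_0\pm\sqrt3\,\mathsf s_1)/2$, and likewise $\mathsf f_0$. With $Y=2y-1$, the spin-flavor factor in Eq. (17) is therefore

$$
c_S\,\mathsf s_0\mathsf f_0+c_V\,\mathsf s_1\mathsf f_1+\sqrt3\,c_MY(\mathsf s_1\mathsf f_0+\mathsf s_0\mathsf f_1),\qquad
c_{S,V}=1\mp\frac r2(3x-2),\quad c_M=\frac{rx}2 .
$$

Squaring and integrating gives $P_{3q}=N^2(1+r^2/7)/[120(32\pi^2a^2)^2]$.

For the mesons we use the wave function of Ref. [1],

$$
\psi_D=N_D\exp\left[-a_D^2\,\frac{M^2(x'-x_0)^2+\mathbf k'^2}{x'(1-x')}\right],
$$

with $N_D=55.2\ \mathrm{GeV}^{-1}$, $a_D=0.864\ \mathrm{GeV}^{-1}$ and $x_0=0.68$.

The proton exponent separates as $\sum_i\mathbf k_{i\perp}^2/x_i=\boldsymbol\kappa^2/(xy\bar y)+\mathbf k^2/[x(1-x)]$, so the transverse integrals in Eq. (8) are Gaussian. For pair isospin $I$ they give

$$
\begin{aligned}
I=0:&\quad (T_0,\,T_k)=y\bar y\,\frac{\Gamma}{\sqrt2}\,\big(G_S,\;YG_M\sigma_k\big),\\
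I=1:&\quad (T_0,\,T_k)=y\bar y\,\frac{\Gamma}{\sqrt2}\,\big(\sqrt3\,YG_M,\;G_V\sigma_k/\sqrt3\big).
\end{aligned}
\tag{18}
$$

With $b=a^2x'+\eta a_D^2x$, the three form factors ($X=S,V,M$) are

$$
\begin{aligned}
G_X={}&\frac{N_D\,\eta^{3/2}}{16\pi^2}\sqrt{\frac{240P_{3q}}{1+r^2/7}}\int_0^1dx'\;c_X\,\frac{x^2\sqrt{x'}\,(1-x')}{b}\\
&\times\exp\left[-\frac{a_D^2M^2(x'-x_0)^2}{x'(1-x')}-\frac{a^2a_D^2(1-x')\boldsymbol\Delta_\perp^2}{(1+\xi)^2\,b}\right].
\end{aligned}
\tag{19}
$$

The spin coupling in Eq. (17) is real and SU(2) invariant, so it commutes with $\varphi\to-i\sigma_2\varphi^*$. Hence $\overline T$ follows from Eq. (18) by replacing $y\to z$ and $Y\to Z=2z-1$, using the spin matrix $\Gamma'$ of the second meson, and reversing the order of the matrices.

## VIII. Cross Sections

The factors $y\bar y$ and $z\bar z$ cancel in Eq. (15). What remains are averages $\langle\cdots\rangle$ over the unit square. With

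$$
L=\ln\frac{1+w}{1-w},\qquad J=\frac{\pi^2+L^2}4,\qquad\lambda=L-wJ,
$$

Appendix B gives

$$
\begin{aligned}
\langle\hat J\rangle&=J,&
U\equiv\langle\hat U\rangle&=\tfrac12+\lambda,\\
J'\equiv\langle YZ\hat J\rangle&=J-2+2w\lambda,&
U'\equiv\langle YZ\hat U\rangle&=\tfrac1{18}+(1-3w^2)\lambda+w(3-J),\\
I_\delta\equiv\langle Y\delta\hat J\rangle&=\tfrac12(3-J-3w\lambda),&
I_\tau\equiv-\langle Y\tau\hat J\rangle&=\tfrac12(J-1+w\lambda).
\end{aligned}
\tag{20}
$$

We include the meson spin matrices by setting

$$
\begin{aligned}
Q_i&=J\beta\sin\theta\;\Gamma'S_i\Gamma,\qquad P=-U\,\Gamma'S_3\Gamma+Q_1,\\
W_\pm&=\Gamma'(\pm\rho I_\delta-i\beta\sin\theta\,I_\tau\sigma_2)\Gamma,\\
V&=\sigma_3P\sigma_3-\sigma_1Q_1\sigma_1+\sigma_2Q_1\sigma_2-\sigma_1Q_2\sigma_2-\sigma_2Q_2\sigma_1 .
\end{aligned}
$$

Here $W_+$ and $W_-$ come from $\langle Y\hat W\rangle$ and $\langle Z\hat W\rangle$. The matrices $P'$ and $V'$ are obtained by $(U,J)\to(U',J')$. Inserting Eq. (18) into Eq. (15) gives, for the two isospins,

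$$
\begin{aligned}
F_0&=-G_S^2P+G_M^2V'+G_SG_M(W_+\sigma_3-\sigma_3W_-),\\
F_1&=\tfrac13G_V^2V-3G_M^2P'+G_VG_M(W_-\sigma_3-\sigma_3W_+).
\end{aligned}
\tag{21}
$$

The spectator in $\mathsf f_0$ is a $u$ quark. In $\mathsf f_1$ it is $u$ or $d$ with weights $1/3$ and $2/3$. The amplitudes of **all eight charge and spin channels** are thus

$$
\mathcal M=-\frac{8g_s^4}{9\hat s}\,\chi_{\bar p}^\dagger F\varphi_p,\qquad
F^{\rm neutral}=F_0+\tfrac13F_1,\qquad F^{\rm charged}=\tfrac23F_1 .
\tag{22}
$$

For unpolarized beams,

$$
\frac{d\sigma}{d\Omega}=\frac{64\pi^2\alpha_s^4}{81\,x_0^4s^3}\,\frac{\beta}{\Lambda_m}\,\mathrm{tr}(F^\dagger F).
\tag{23}
$$

For two pseudoscalars write $P=P_3\sigma_3+P_1\sigma_1$. Then $V=P_3\sigma_3-(P_1+C)\sigma_1$, where

$$
C=2J\beta\sin\theta\,(1+\rho\sin\theta\sin\omega+\cos\theta\cos\omega).
$$

Hence $F=A\sigma_3+B\sigma_1$, with

$$
\begin{aligned}
A^{\rm neutral}&=\left(G_S-\tfrac13G_V\right)\left[-\left(G_S+\tfrac13G_V\right)P_3+2G_M\rho I_\delta\right],\\
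B^{\rm neutral}&=-G_S^2P_1-\tfrac19G_V^2(P_1+C)-G_M^2(2P_1'+C')+2G_M\left(G_S+\tfrac13G_V\right)\beta\sin\theta\,I_\tau,\\
A^{\rm charged}&=\tfrac29G_V^2P_3-2G_M^2P_3'-\tfrac43G_VG_M\rho I_\delta,\\
B^{\rm charged}&=-\tfrac29G_V^2(P_1+C)-2G_M^2P_1'+\tfrac43G_VG_M\beta\sin\theta\,I_\tau .
\end{aligned}
\tag{24}
$$

**Scalar pairs.** Consider first the $G_S^2$ term, which is the channel treated in Ref. [1]. Since $\cos\theta\,S_3+\sin\theta\,S_1=\rho\sigma_n$,

$$
-2P=\rho\left[(1+2L)\cos\theta-\frac\beta2(\pi^2+L^2)\right]\sigma_n-(1+2L)\sin\theta\,\sigma_\theta .
\tag{25}
$$

The one-gluon graphs supply only $\rho\cos\theta\,\sigma_n-\sin\theta\,\sigma_\theta$.

The large size of the difference does not depend on our wave function. Let $T_0\propto y\bar yf(y)$ with any probability density $f$. For an isoscalar spin singlet the Pauli principle makes $f$ symmetric under $y\leftrightarrow\bar y$. Averages now carry the weight $f(y)f(z)$, so $\langle\Sigma\rangle=1/2$.

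At $\theta=90^\circ$ this gives $U=1/2$ and, by Jensen's inequality, $J=\langle1/\Sigma\rangle\ge2$. There $P=\sigma_\theta/2+J\beta\rho\,\sigma_n$, and therefore

$$
\left.\frac{d\sigma(\text{all graphs})}{d\sigma(\text{one-gluon graphs})}\right|_{90^\circ}
=1+4J^2\beta^2\rho^2\;\ge\;1+16\beta^2(1-\beta^2).
\tag{26}
$$

The bound is sharp, being approached as $f$ concentrates at $y=1/2$. It equals 4.4 at $s=20\ \mathrm{GeV}^2$ and 5.0 at $30\ \mathrm{GeV}^2$.

At $\theta=0$ the scalar amplitude is proportional to

$$
U=\frac12-\beta\left\langle\frac{\delta^2}{\Sigma^2-\beta^2\delta^2}\right\rangle .
$$

The two classes of graphs thus enter with opposite signs for every $f$. For $f=1$, as in Eq. (18), $U$ decreases strictly with $\beta$ and has a single zero, at $\beta\simeq0.69$ or $s\simeq26\ \mathrm{GeV}^2$.

**Ratios of channels.** For any SU(6)-symmetric $S$-wave proton, whatever its momentum dependence, Eq. (21) holds with $G_S=G_V$, $G_M=0$ and correspondingly weighted $U$ and $J$. At $\theta=0$ the $Q_i$ vanish and $P\propto\Gamma'\sigma_3\Gamma$, so

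$$
F^{\rm neutral}\propto-9P+\sigma_3P\sigma_3,\qquad F^{\rm charged}\propto2\sigma_3P\sigma_3 .
$$

For linear polarizations, $P$ either commutes or anticommutes with $\sigma_3$. The neutral weight is then 64 or 100, respectively, and the charged weight is always 4. Summing over polarizations gives the relative forward cross sections

| | $\overline DD$ | $\overline D{}^*D$ | $\overline DD^*$ | $\overline D{}^*D^*$ |
|---|---|---|---|---|
| neutral | 16 | 66 | 66 | 180 |
| charged | 1 | 3 | 3 | 9 |

Equation (21) contains the corrections for $r\neq0$. They are sizable where $U$ is small.

**Size of the cross sections.** We illustrate Eqs. (23) and (24) for the Bolz–Kroll wave function at $s=20\ \mathrm{GeV}^2$. We take $M=1.865$ GeV and $\alpha_s=0.35$, corresponding to the typical gluon virtuality $\hat s/4$. The entries below were evaluated by hand, using the trapezoidal rule with step 0.1 in Eq. (19). The last three rows give $d\sigma/d\Omega$ in pb/sr.

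| $\theta$ | $0^\circ$ | $30^\circ$ | $60^\circ$ | $90^\circ$ |
|---|---|---|---|---|
| $\omega$ | $0^\circ$ | $10.1^\circ$ | $21.0^\circ$ | $33.6^\circ$ |
| $G_S$ (MeV) | 114 | 99 | 71 | 49 |
| $G_V$ (MeV) | 116 | 103 | 77 | 56 |
| $G_M$ (MeV) | 19.5 | 17.5 | 13.3 | 9.8 |
| $\overline{D^0}D^0$, scalar pair and one gluon only | 0.95 | 0.61 | 0.19 | 0.05 |
| $\overline{D^0}D^0$, complete | 0.20 | 4.2 | 2.4 | 0.51 |
| $D^-D^+$, complete | 0.05 | 2.2 | 1.4 | 0.33 |

The truncation corresponding to the diquark model peaks in the forward direction. The complete result instead rises by a factor of about 20 between $0^\circ$ and $30^\circ$. At every angle shown the charged channel lies below the neutral one, contrary to the expectation in Ref. [1].

Integration over the forward hemisphere gives roughly 15 pb for $\overline{D^0}D^0$ and 8 pb for $D^-D^+$. The former is about two orders of magnitude below the diquark estimate.

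These absolute values scale as $\alpha_s^4P_{3q}^2$ and are leading-order estimates. Power corrections, which a fitted diquark form factor may partly mimic, can be important at these energies and may partly fill the dip. Initial-state charge exchange, which lies outside the handbag, can change the ratio of the charge channels [7].

## IX. Summary

We have derived the complete leading-order QCD kernel of the double handbag for $p\bar p\to\overline D{}^{(*)}D^{(*)}$. It needs no diquark form factor and has a convergent convolution with three-quark TDAs. Equations (19)–(23) give all eight charge and spin channels in terms of elementary functions and three one-dimensional overlap integrals.

The two-gluon graphs absent from the diquark calculation are of the same order as the graphs it retains. By Eq. (26), their effect on scalar pairs at $90^\circ$ is at least a factor of four for $20\le s\le30\ \mathrm{GeV}^2$, whatever the nonnegative momentum distribution. The resulting angular distribution and channel ratios do not depend on the overall normalization, and can be used at PANDA to test the factorization hypothesis.

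## Appendix A: Spinors

In the Dirac representation, for mass $\mu$,

$$
u=\sqrt{k^0+\mu}\begin{pmatrix}\varphi\\ \frac{\boldsymbol\sigma\cdot\mathbf k}{k^0+\mu}\varphi\end{pmatrix},\qquad
v=\sqrt{k^0+\mu}\begin{pmatrix}\frac{\boldsymbol\sigma\cdot\mathbf k}{k^0+\mu}\chi\\ \chi\end{pmatrix}.
$$

For the massless quarks this gives $\bar v(zk_2)\gamma^iu(yk_1)=2E\sqrt{yz}\,\chi^\dagger\sigma_i\varphi$ for $i=1,2$. The other two components vanish.

For the charm pair and any $2\times2$ matrix $O$,

$$
\begin{aligned}
u^\dagger\begin{pmatrix}0&O\\O&0\end{pmatrix}v&=E\,\varphi^\dagger\left[(1+\rho)O-(1-\rho)\sigma_nO\sigma_n\right]\chi,\\
u^\dagger\begin{pmatrix}O&0\\0&O\end{pmatrix}v&=E\beta\,\varphi^\dagger[O,\sigma_n]\chi .
\end{aligned}
$$

Take for $O$ the unit matrix or the spin matrix along a coordinate axis. With $\sigma^{12}=i\gamma^1\gamma^2$ we obtain

$$
\bar u\left\{\gamma^0,\ \gamma^i,\ \gamma^0\sigma^{12},\ \gamma^3\sigma^{12}\right\}v
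=2E\,\varphi^\dagger\left\{0,\ S_i,\ i\beta\sin\theta\,\sigma_2,\ \rho\right\}\chi .
\tag{A1}
$$

## Appendix B: Convolution Integrals

In terms of $Y,Z\in[-1,1]$,

$$
\Sigma=\frac{1-YZ}2,\quad\delta=\frac{Y-Z}2,\quad\tau=-\frac{Y+Z}2,\quad 4D_1=1-YZ+w(Y-Z).
$$

Define $[g]=\langle g/(4D_1)\rangle$. The map $(Y,Z)\to(-Y,-Z)$ exchanges $D_1$ and $D_2$. For $g$ even under this map,

$$
\langle g\hat J\rangle=2[g],\qquad\langle g\hat U\rangle=\tfrac12\langle g\,(1+YZ)\rangle+[g\,(Y-Z)].
\tag{B1}
$$

The map $(Y,Z)\to(-Z,-Y)$ leaves $D_1$ unchanged, so $[Z]=-[Y]$ and $[YZ^2]=-[Y^2Z]$.

For a function of $Y$ alone, the $Z$ integration gives

$$
[g(Y)]=\frac14\int_{-1}^1dY\,\frac{g(Y)}{Y+w}\left(L+\ln\frac{1+Y}{1-Y}\right).
\tag{B2}
$$

For $g=1$, the substitution $t=e^L(1+Y)/(1-Y)$ leads to a standard integral [14]:

$$
[1]=\frac{1+e^L}4\int_0^\infty\frac{\ln t\;dt}{(t-1)(t+e^L)}=\frac{\pi^2+L^2}8=\frac J2 .
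$$

Equation (B2) also gives $[Y+w]=L/2$ and $[(Y+w)^2]=(1+wL)/2$. Hence

$$
[Y]=\frac\lambda2,\qquad[Y^2]=\frac{1-w\lambda}2 .
$$

The identities $[4D_1]=1$ and $[4D_1Y]=0$ determine the mixed moments:

$$
[YZ]=\frac J2+w\lambda-1,\qquad[Y^2Z]=\frac{(1-3w^2)\lambda+w(3-J)}2 .
$$

Inserting these into Eq. (B1) with $g=1$, $YZ$, $Y\delta$ and $Y\tau$ gives Eq. (20). Finally, $\hat J$ is symmetric under $Y\leftrightarrow Z$, so $\langle Z\delta\hat J\rangle=-I_\delta$ and $\langle Z\tau\hat J\rangle=-I_\tau$.
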